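\documentclass[11pt]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{conjecture}[subsection]{Conjecture}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{proposition}[subsection]{Proposition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\oY}{\overline{Y}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Bl}{Bl}

\title[Chow motives of OG6 varieties]{On the Chow motives of OG6-resolutions\\ and of Lagrangian fibrations of OG6-type}
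\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a projective hyper-K\"ahler manifold of OG6-type which carries a non-zero isotropic divisor class, or which is birational to the crepant resolution of a singular OG6-variety. We prove that the rational Chow motive of $X$ lies in the tensor category generated by an abelian fourfold, and we give a formula for it. We also show that, as an algebra, this motive is the canonical lift of the cohomology ring of $X$. Finite-dimensionality, a multiplicative Chow--K\"unneth decomposition and the Beauville--Voisin conjecture for all powers of $X$ follow.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Chow motive of a hyper-K\"ahler variety is expected to be cut out of an abelian variety. Beauville's splitting principle \cite{Bea}, as formulated by Shen--Vial \cite{SV} and Fu--Vial \cite{FV}, predicts in addition that its intersection product is determined by the cup product. We study both questions for the deformation type OG6.

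The first examples of this type are the crepant resolutions $\widetilde K_v(A,H)$ of the Albanese fibres $K_v(A,H)$ of certain singular moduli spaces of sheaves on an abelian surface $A$ \cite{OG}. Floccari \cite{Flo23} proved that their Chow motives lie in the tensor category generated by $\h(A)$, and computed them as objects of that category. These varieties have three moduli, while polarized varieties of OG6-type have five.

A \emph{singular OG6-variety} is a locally trivial deformation of $K_v(A,H)$, and its crepant resolution is an \emph{OG6-resolution}. Projective OG6-resolutions have four moduli. Floccari and Fu \cite{FF25} showed that their homological motives are abelian and that their powers satisfy the Hodge conjecture. For Chow motives, the method of \cite{Flo23} reduces abelianity to the same question for a K3 surface of Picard rank at least $16$. That question is settled in \cite{FF26} for infinitely many four-dimensional families of such surfaces; see also \cite{Gu}.

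To state our result, let $B$ be an abelian variety whose powers satisfy the Hodge conjecture. By \cite{Flo25} and \cite{FF25}, any abelian fourfold of Weil type with discriminant $1$ has this property. O'Sullivan \cite{OS} constructed subrings of the rings $\CH^\bullet(B^m)_\QQ$, stable under pull-back and push-forward by homomorphisms, which map isomorphically onto the cycles modulo numerical equivalence; here these are the Hodge classes. Let $\mathsf{HS}_B$ be the tensor category of rational Hodge structures generated by $H^1(B)$. O'Sullivan's cycles define a tensor functor
\[
\M\colon \mathsf{HS}_B\longrightarrow \langle\h(B)\rangle
\]
which is a section of the Hodge realization and satisfies $\M(H^\bullet(B))=\h(B)$ as algebras (see \cite[Sections 1 and 2]{FV}).

We call an integral class of degree $2$ on a manifold of OG6-type an \emph{O'Grady class} if it has square $-2$ and divisibility $2$. Half the exceptional divisor of an OG6-resolution is such a class.

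\begin{theorem}\label{thm:main}
Let $X$ be a hyper-K\"ahler variety of $\mathrm{OG}6$-type such that $\NS(X)$ contains a non-zero isotropic class or an O'Grady class. Then there is an abelian fourfold $B$, of Weil type with discriminant $1$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item The Chow motive $\h(X)$ belongs to $\langle\h(B)\rangle$. Setting $\widetilde\h=\sQ\oplus\M(H^2(X))\oplus\sQ(-2)$, we have
\[
\h(X)\cong \Sym^3\widetilde\h\ \oplus\ {\textstyle\bigwedge^3}\widetilde\h\ \oplus\ \widetilde\h(-2)^{\oplus 134}\ \oplus\ \sQ(-3)^{\oplus 240}.
\]
\item There is an isomorphism of algebra objects $\M(H^\bullet(X))\xrightarrow{\sim}\h(X)$ which induces the identity in cohomology and takes the lifts of the cohomological Chern classes to the Chern classes in $\CH^\bullet(X)_\QQ$.
\end{enumerate}
\end{theorem}

The hypothesis holds for every projective OG6-resolution and for every variety of OG6-type with a Lagrangian fibration. By Meyer's theorem, it holds whenever the Picard rank is at least $5$. The fibred case is not contained in the other: if $\NS(X)$ is a unimodular hyperbolic plane, then $X$ is not birational to an OG6-resolution. For $X=\widetilde K_v(A,H)$ we have $B=A\times\hat A$, and (i) recovers the theorem of \cite{Flo23}. Part (ii) is the Distinguished Marking Conjecture of \cite{FV} for $X$.

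The proof starts from the double cover $Y$, of $\mathrm{K3}^{[3]}$-type, found by Mongardi--Rapagnetta--Sacc\`a \cite{MRS}. By twisting Lagrangian fibrations we reduce to OG6-resolutions and identify the algebra $\h(Y)$ with the motive of a Hilbert scheme $S^{[3]}$. An isotropic class on $S$ then shows that the transcendental motive of $S$ splits off the motive of the fixed locus $\Delta$ of the covering involution. The main work is to show that restriction to $\Delta$ is compatible with $\M$. We deduce this from a single cubic relation, which we obtain by reflecting in exceptional divisors. The use of isotropic classes and of such reflections to find relations in Chow rings goes back to Rie\ss\ \cite{Rie16}.

\begin{corollary}\label{cor:main}
Let $X$ be as in Theorem \ref{thm:main}.
\begin{itemize}
\item The motive $\h(X)$ is finite-dimensional, and all powers of $X$ satisfy the Hodge and Tate conjectures.
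\item The variety $X$ has a multiplicative Chow--K\"unneth decomposition for which the Chern classes have grade zero.
\item For every $m$, some subring of $\CH^\bullet(X^m)_\QQ$ containing all divisors, Chern classes and diagonals maps isomorphically onto the ring of Hodge classes. In particular, the Beauville--Voisin conjecture holds for all powers of $X$.
\end{itemize}
\end{corollary}

In Section \ref{sec:conj} we deduce, for these varieties, the multiplicative form of the isogeny conjecture of \cite{Flo23}. We have not been able to remove the hypothesis on $\NS(X)$; the cases left open are listed there.

\subsection*{Notation and conventions}
Varieties are complex, and hyper-K\"ahler varieties are projective. Chow groups, motives and cohomology have rational coefficients unless stated otherwise. We write $\h(\PP^1)=\sQ\oplus\sQ(-1)$, so that $\CH^k(Z)=\Hom(\sQ(-k),\h(Z))$, and $\langle N\rangle$ for the thick rigid tensor subcategory generated by $N$. A motive is \emph{effective} if it is a summand of the motive of a smooth projective scheme. We often use Kimura's theorem \cite{Kim}: a homologically trivial endomorphism of an object of $\langle\h(B)\rangle$ is nilpotent. The Beauville--Bogomolov form is denoted by $q$, and $\sigma$ is the class of a symplectic form.

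A \emph{multiplicative equivalence} $\h(Z)\to\h(Z')$ is an isomorphism of algebra objects which preserves the Chern classes. A birational map of hyper-K\"ahler varieties induces one, with the usual action on $H^2$ (\cite{Rie14}; see also \cite{FV}). For two sixfolds of OG6-type, or two of $\mathrm{K3}^{[3]}$-type, a multiplicative equivalence preserves the degree map, because $\int c_6\neq0$. By Fujiki's relation it therefore induces a Hodge isometry on $H^2$.

\section{The double cover and its fixed locus}\label{sec:mrs}

Let $K$ be a projective singular OG6-variety and $X\to K$ its crepant resolution. The following facts come from \cite{MRS} and extend to all such $K$ by locally trivial deformation; see \cite[Sections 3 and 4]{FF25}, where the assertions on $B$ are proved.
\begin{itemize}
\item The singular locus of $K$ is $B/\pm1$, where $B$ is an abelian fourfold of Weil type with discriminant $1$. The Kuga--Satake variety of $K$ is isogenous to $B^4$.
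\item The exceptional divisor of $X\to K$ has class $2e$ for an O'Grady class $e$, and $e^\perp=H^2(K,\ZZ)\cong \mathrm U^{\oplus3}\oplus\langle-2\rangle$.
\item There is a morphism $Y\to K$ of degree $2$ from a variety of $\mathrm{K3}^{[3]}$-type. It contracts $256$ disjoint subvarieties $\Pi_i\cong\PP^3$ to the singular points of $B/\pm1$.
\item Let $\oY$ be the blow-up of $Y$ along the $\Pi_i$, with exceptional divisors $E_i$. The covering involution $\iota$ is regular on $\oY$, and its fixed locus is $\Delta\cong\Bl_{B[2]}(B)/\pm1$. The exceptional divisors of $\Delta$ are the $D_i=E_i\cap\Delta$, and $D_i$ maps isomorphically onto $\Pi_i$.
\item The quotient $\widehat K$ of $\widehat Y=\Bl_\Delta\oY$ by $\iota$ is the blow-up of $X$ along $256$ disjoint smooth quadric threefolds.
\end{itemize}
We write $j\colon\Delta\to\oY$, $b\colon\widehat Y\to\oY$ and $p\colon\widehat Y\to X$ for the natural maps, and $\widehat\Delta$ for the exceptional divisor of $b$. For some integers $m_i$ we have
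\begin{equation}\label{eq:pullback}
p^*(2e)=2\widehat\Delta+\textstyle\sum_i m_i\, b^*E_i .
\end{equation}

Put $U=H^2(Y)$ and $V=H^2(K)\subset U$. Let $T\subset V$ be the transcendental part; it is also that of $X$ and of $Y$. By Fujiki's relation, the form of $Y$ restricts on $V$ to twice that of $X$. Hence $V^\perp\subset U$ is negative definite of rank $16$, and it consists of algebraic classes. We have
\[
H^\bullet(\Delta)=H^{\mathrm{even}}(B)\oplus\textstyle\bigoplus_i\langle D_i,D_i^2,D_i^3\rangle ,
\]
and for $u\in U$ we let $u_B$ be the component of $j^*u$ in $H^2(B)$.

\begin{lemma}\label{lem:perp}
If $u\in V^\perp$, then $u_B=0$.
\end{lemma}
\begin{proof}
The involution acts isometrically on $U=H^2(\oY)/\langle E_i\rangle$. The space $H^2(\widehat Y)^\iota=H^2(\widehat K)$ has dimension $8+256$ and contains $\widehat\Delta$ and the $E_i$. So $U^\iota$ has dimension $7$ and equals $V$. Thus $u+\iota^*u\in\langle E_i\rangle$ for $u\in V^\perp$, and we conclude from $j^*\iota^*=j^*$.
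\end{proof}

The Lie algebra $\s=\mathfrak{so}(T)$ acts on $U$, trivially on $\NS(Y)$. Let $w\in\s_\CC$ be the element acting on $T^{a,b}$ by $(a-b)/2$. Fix an ample class $h\in V$ and let $P\supset T$ be its orthogonal complement in $V$. The Clifford structure in the next proof is an instance of \cite{SoV}.

\begin{lemma}\label{lem:clifford}
There is a constant $c\ne0$ such that $\int_Bv_B^4=c\,q(v)^2$ for $v\in V$. Moreover, $\s$ acts by derivations on $H^\bullet(B)$ and on $H^\bullet(\Delta)$ in such a way that $j^*\colon U\to H^2(\Delta)$ is equivariant, $w$ acts on $H^{a,b}$ by $(a-b)/2$, and $H^1(B)^{\otimes2}\cong\bigwedge^\bullet P$ as $\s$-modules.
\end{lemma}
\begin{proof}
If $v\in V_\CC$ is isotropic, then $e\cdot v^3=0$ in $H^8(X,\CC)$ by the Bogomolov--Verbitsky relations. Since $E_i\cdot v=0$, equation \eqref{eq:pullback} and the blow-up formula give $v_B^3=0$. So $v_B$, seen as a skew map $H^1(B)^\vee\to H^1(B)$, has rank at most $4$.

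For $v\in P$ put $J_v=v_B\circ h_B^{-1}\in\End H^1(B)$. If $\lambda^2=-q(v)/q(h)\neq0$, the classes $v\pm\lambda h$ are isotropic. Then $J_v$ has eigenspaces of dimension at least $4$ for both $\lambda$ and $-\lambda$. It follows that $J_v^2=-q(v)/q(h)$ for all $v\in P$, and that the Pfaffian of $v_B+sh_B$ is a fixed non-zero multiple of $(s^2-\lambda^2)^2$. This proves the first claim.

The $J_v$ define a homomorphism from the Clifford algebra of $(P,-q/q(h))$ to $\End H^1(B)$. It is bijective, since the source is simple and both algebras have dimension $64$. The commutators $[J_v,J_{v'}]$ span a copy of $\mathfrak{so}(P)$ which kills $h_B$ and acts on the $J_v$, hence on the $v_B$, by the standard representation. This gives the action of $\s$ on $H^\bullet(B)$ and the description of $H^1(B)^{\otimes 2}$. We let $\s$ kill the $D_i$; then $j^*$ is equivariant on $U$ by Lemma \ref{lem:perp}. Finally, the difference between $w$ and the operator $(a-b)/2$ on $H^1(B,\CC)$ kills $h_B$ and all $v_B$. It commutes with the $J_v$, so it is a scalar, and this scalar is zero because it kills $h_B$.
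\end{proof}

\begin{lemma}\label{lem:small}
Let $W$ be an object of $\mathsf{HS}_B$.
\begin{enumerate}[label=(\roman*)]
\item If $W(-1)$ is a summand of $H^k(B^m)$ with $k\geq2$, then every homologically trivial morphism $\sQ\to\M(W)$ is zero.
\item Suppose that $W$ has weight $0$ and is an $\s$-stable subspace of a tensor construction in $U$, $H^\bullet(\Delta)$ and Tate twists. If $W^{a,-a}=0$ for all $a\geq2$, then $W(-1)$ is a summand of $H^2(B^m)$ for some $m$.
\end{enumerate}
\end{lemma}
\begin{proof}
A morphism as in (i) is a homologically trivial divisor class in $\CH^1(\h^k(B^m))$, and all homologically trivial divisor classes lie in $\CH^1(\h^1(B^m))$.

In (ii), $W$ is a representation of $\mathrm{SO}(T)$ on which $w$ has eigenvalues in $\{0,\pm1\}$. The highest weights of $W_\CC$ thus have all their coordinates in $\{0,\pm1\}$, so its constituents occur in $\bigwedge^\bullet T_\CC\subset\bigwedge^\bullet P_\CC$. Therefore $W(-1)$ embeds $\s$-equivariantly in a sum of copies of $H^1(B)^{\otimes2}\subset H^2(B^2)$. This embedding commutes with $w$, so it respects the Hodge structures.
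\end{proof}

\section{Twisting a Lagrangian fibration}

The next statement lets us make a chosen class algebraic without changing the motive. The topology of the twists involved is studied by Bai \cite{Bai}.

\begin{proposition}\label{prop:twist}
Let $\pi\colon Z\to\PP=\PP^n$ be a Lagrangian fibration of a hyper-K\"ahler variety, and let $f=\pi^*c_1(\mathcal O(1))$. Let $\lambda\in H^2(Z,\ZZ)$ satisfy $q(\lambda,f)\neq0$. Then the complex structure of $Z$ deforms to that of a hyper-K\"ahler variety $Z'$ on which $\lambda$ and $f$ are algebraic, and there is a multiplicative equivalence $\h(Z')\to\h(Z)$ which sends $f$ to $f$.
\end{proposition}
\begin{proof}
We use the results of Abasheva--Rogov \cite{AR} in the form given in \cite[Section 2 and Theorem A]{Aba}. The sheaf of vertical vector fields on $\PP$ is $\Omega^1_\PP$, and their flows form an analytic sheaf $\mathcal A$ of commutative groups of automorphisms. There is an exact sequence
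\[
0\to\Gamma\to\Omega^1_\PP\xrightarrow{\exp}\mathcal A\to0,\qquad \Gamma\otimes\QQ\cong R^1\pi_*\QQ .
\]
For $s\in\CC$, the degenerate twistor deformation $Z_s$, whose period is $\sigma+sf$, is K\"ahler. It is obtained by regluing $Z$ along a class $\phi_s\in H^1(\PP,\mathcal A)$, and it is projective if and only if $\phi_s$ is torsion. Take $s=-q(\sigma,\lambda)/q(f,\lambda)$ and $Z'=Z_s$. The classes $\lambda$ and $f$ are algebraic on $Z'$ and span an indefinite plane, so $Z'$ is projective \cite{Huy}. Hence $\phi_s$ is killed by some $m>0$. As $\mathcal A$ is divisible, $\phi_s$ comes from a torsor under $\mathcal A[m]\cong\Gamma/m\Gamma$.

These data are algebraic. Let $a\colon\PP^\circ\to\PP$ be the inclusion of the smooth locus of $\pi$. By the local invariant cycle theorem \cite{BBD}, a local section of $a_*a^*\Gamma$ extends to a holomorphic vertical vector field. Its flow at time $1$ is the identity on a dense open set, hence everywhere. So $\Gamma=a_*a^*\Gamma$, and $\mathcal A[m]$ is an algebraically constructible subsheaf of $a_*a^*\mathcal A[m]$. By the comparison theorems for constructible sheaves, $\mathcal A[m]$ comes from a separated \'etale commutative group scheme $G$ of finite type over $\PP$, and our torsor comes from an \'etale $G$-torsor $\mathcal T$. The action $G\times_\PP Z\to Z$ is holomorphic, and algebraic over $\PP^\circ$, so it is algebraic. By GAGA, $Z'=(Z\times_\PP\mathcal T)/G$. Since $G$ is commutative, it acts on $Z'$ as well, and we obtain \'etale morphisms over $\PP$
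\[
Z\xrightarrow{\ u\ }\mathcal Z=[Z/G]\cong[Z'/G]\xleftarrow{\ u'\ }Z'.
\]

We claim that $u$ induces an isomorphism of Voevodsky motives $M(Z)\to M(\mathcal Z)$. We use the six operations on rational motives \cite{CD}, extended to stacks in \cite[Appendix A]{Kha}. Let $\bar\pi\colon\mathcal Z\to\PP$ be the structure map. Since $Z$ and $\mathcal Z$ are smooth of the same dimension, it suffices to show that the counit of $u$ induces an isomorphism $\pi_!\QQ\to\bar\pi_!\QQ$. This can be tested at the geometric points $z$ of $\PP$. By base change, the map at $z$ is the projection of $\pi_{z*}\QQ$, the dual of $M(Z_z)$, onto its coinvariants under the finite group $G_z$. So we must show that $G_z$ acts trivially on $M(Z_z)$.

All data are defined over a countable field. The geometric generic fibre over a subvariety of $\PP$ is therefore isomorphic, together with its group action and over an isomorphism of ground fields, to a very general closed fibre over that subvariety. We may thus assume that $z$ is a closed point. Then $G_z$ acts through torsion points of a connected commutative algebraic group $C\subset\mathrm{Aut}(Z_z)$, the Zariski closure of the group of flows. The action of $g\in C$ on $M(Z_z)$ depends only on the morphism $[g]\colon\QQ\to M(C)$. By \cite{AEH}, $M(C)$ is a sum of pieces on which multiplication by $m$ acts as a power of $m$, so multiplication by $m$ is an automorphism of $M(C)$. Hence $mg=0$ implies $[g]=[0]$. This proves the claim, and the same proof applies to $u'$.

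The composite $M(u')^{-1}M(u)$ is compatible with the diagonals, so it gives an isomorphism of algebras $\h(Z')\to\h(Z)$. It preserves $f$ and the Chern classes, because $\pi^*\mathcal O(1)$ and the tangent bundles are pulled back from $\mathcal Z$.
\end{proof}

A variety of $\mathrm{K3}^{[3]}$-type or of OG6-type with a non-zero isotropic divisor class has a birational hyper-K\"ahler model with a Lagrangian fibration over $\PP^3$; see \cite{Mar14,Mat} and \cite{MR}. We also need the following observation. Let $L$ be an even unimodular indefinite lattice, let $L'$ be negative definite, and let $f\in L\oplus L'$ be non-zero and isotropic. Suppose that $\delta\in L'$ has square $-d$ and divisibility $d$. Then
\begin{equation}\label{eq:choice}
\text{$|q(\lambda,f)|$ is unbounded on the classes $\lambda$ of square $-d$ and divisibility $d$.}
\end{equation}
Indeed, we may take $\lambda=\delta+d\,l$ with $l\in L$ isotropic; such $l$ span $L_\QQ$, and $f$ has non-zero projection to $L$.

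A prime divisor of negative square is called \emph{prime exceptional}. The reflections in the prime exceptional divisors of a hyper-K\"ahler variety $Z$ generate a normal subgroup $W_Z$ of the group of monodromy operators which preserve the Hodge structure \cite[Theorem 6.18]{Mar11}. The first assertion below is known; compare \cite[Proposition 8.2]{FHL}.

\begin{lemma}\label{lem:ogrady}
Let $Z$ be a variety of $\mathrm{OG}6$-type and $\lambda\in\NS(Z)$ an O'Grady class. Then $Z$ is birational to the resolution of a projective singular $\mathrm{OG}6$-variety, and the reflection in $\lambda$ belongs to $W_Z$.
\end{lemma}
\begin{proof}
We have $H^2(Z,\ZZ)=\lambda^\perp\oplus\ZZ\lambda$. The lattice $\lambda^\perp$ is even, of signature $(3,4)$ and discriminant $2$, so it is $\mathrm U^{\oplus3}\oplus\langle-2\rangle$. By the surjectivity of the period map \cite{BL}, it is Hodge isometric to $H^2(K,\ZZ)$ for a singular OG6-variety $K$, which is projective because $\lambda^\perp$ contains a positive algebraic class. With $X$ the resolution of $K$, we get a Hodge isometry $H^2(Z,\ZZ)\to H^2(X,\ZZ)$ taking $\lambda$ to $e$. The monodromy group consists of all orientation-preserving isometries \cite{MR}, so this isometry is a parallel transport operator up to sign. By the Torelli theorem \cite[Theorem 1.3]{Mar11}, $Z$ and $X$ are birational. A birational map identifies $W_Z$ with $W_X$, and then $\pm\lambda$ is the image of $e$ under a monodromy operator preserving the Hodge structure. Normality of $W_Z$ gives the second assertion.
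\end{proof}

\section{The K3$^{[3]}$ variety and a Hilbert scheme}\label{sec:hilb}

In this section and the next we keep the notation of Section \ref{sec:mrs}.

\begin{proposition}\label{prop:hilb}
There are a projective K3 surface $S$ and a multiplicative equivalence $\h(S^{[3]})\to\h(Y)$. The motives $\h(S)$ and $\h(Y)$ belong to $\langle\h(B)\rangle$.
\end{proposition}
\begin{proof}
The Picard rank of $Y$ is at least $17$, so $Y$ has an isotropic divisor class and hence a fibred birational model. By \eqref{eq:choice} and Proposition \ref{prop:twist}, $\h(Y)$ is multiplicatively equivalent to the motive of a variety $Y'$ of $\mathrm{K3}^{[3]}$-type with an algebraic class of square $-4$ and divisibility $4$. The orthogonal complement of this class is even and unimodular, so it is the Hodge lattice of a projective K3 surface $S$. Then $H^2(Y',\ZZ)$ and $H^2(S^{[3]},\ZZ)$ are Hodge isometric. In dimension $6$ this implies that $Y'$ and $S^{[3]}$ are birational \cite[Section 9]{Mar11}. This proves the first assertion.

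Let $o\in\CH^2(S)$ be the Beauville--Voisin class. Let $\ft\subset\h(S)$ be the corresponding transcendental motive, with its perfect intersection pairing $\beta\colon\ft\otimes\ft\to\sQ(-2)$. By \cite{BV}, divisors annihilate $\ft$, the product $\ft\otimes\ft\to\h(S)$ equals $\beta\cdot o$, and $c_2(S)$ and all products of two divisors are multiples of $o$.

Consider the morphism of algebras $\h(S^3)^{\mathfrak S_3}\to\h(S^{[3]})\cong\h(Y)$. Let $x\colon\ft\to\h(Y)$ be given by $x_1+x_2+x_3$, where indices denote pull-back from the factors. In the same way, $\ell\mapsto\ell_1+\ell_2+\ell_3$ identifies $\NS(S)_\QQ$ with a hyperplane $N\subset\NS(Y)_\QQ$. If $\ell$ is isotropic, then $\ell_i^2=0$ and $\ell_ix_i=0$, so
\begin{equation}\label{eq:isotropic}
\ell^2\cdot x\cdot x=\beta\cdot\kappa,\qquad\text{where }\kappa=2(\ell_1\ell_2o_3+\ell_1o_2\ell_3+o_1\ell_2\ell_3)\in\CH^4(Y).
\end{equation}

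We claim that $Q(\ell)=\int_\Delta j^*(\ell^2\sigma\bar\sigma)$ is non-zero for some isotropic $\ell\in N$. By Lemmas \ref{lem:perp} and \ref{lem:clifford}, $Q(\ell)$ is a non-zero constant times the square of the projection of $\ell$ to $V$. So $Q|_N$ is degenerate, because $N$ meets $V^\perp$. It is non-zero on positive classes, because $V^\perp$ is negative definite. Hence $Q|_N$ is not proportional to $q|_N$. The rational isotropic vectors of $N$ are Zariski dense in its isotropic cone, and the claim follows.

For such an $\ell$, equation \eqref{eq:isotropic} gives
\[
\int_\Delta j^*\ell^2\cdot j^*x\cdot j^*x=\deg(j^*\kappa)\,\beta ,
\]
and evaluating on $\sigma\otimes\bar\sigma$ shows that $\deg(j^*\kappa)\neq0$. Since $\beta$ is perfect, $j^*x\colon\ft\to\h(\Delta)$ has a left inverse. Thus $\ft$, and with it $\h(S)$, lies in $\langle\h(B)\rangle$. So does $\h(S^{[3]})$, by \cite{dCM}.
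\end{proof}

Since $\ft^\vee=\ft(2)$ and the projector defining $\ft$ kills $\CH^1(S\times Z)=\CH^1(S)\oplus\CH^1(Z)$ for every smooth projective variety $Z$, we have
\begin{equation}\label{eq:vanishing}
\Hom(\ft,N(-1))=0\quad\text{for every effective motive }N.
\end{equation}
By the blow-up formula and weak factorization, pull-back along a birational morphism is therefore bijective on $\Hom(\ft,\h(-))$. The same holds for a projection $Z\times\PP^1\to Z$.

A \emph{marking} of a smooth projective variety $Z$ will mean an isomorphism $\M(H^\bullet(Z))\to\h(Z)$ with the properties in Theorem \ref{thm:main}(ii). In the language of \cite{FV}, this is a marking satisfying condition $(\star)$. A cycle on a marked variety, or a morphism between motives of marked varieties, is \emph{distinguished} if it is the image under $\M$ of its realization. We use the following formal properties.
\begin{enumerate}[label=(M\arabic*)]
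\item Products of marked varieties are marked. Intersections, composites and transposes of distinguished cycles are distinguished. If $H^1(Z)=0$, all divisor classes are distinguished.
\item Markings can be transported along multiplicative equivalences.
\item If $Z'\subset Z$ is a distinguished embedding of marked varieties, the blow-up formula gives a marking of $\Bl_{Z'}Z$ \cite[Proposition 4.8]{FV}.
\item Let $Z\to Z'$ be a double cover of smooth varieties, with $Z$ marked. If the involution and the ramification divisor $R$ are distinguished, then taking invariants marks $Z'$. Indeed, $T_{Z'}$ pulls back to $T_Z+\mathcal O(2R)-\mathcal O(R)$ in K-theory.
\item The Hilbert schemes of a marked surface are marked \cite[Section 5]{FV}.
\end{enumerate}
Torsion points of $B$ have the class of the origin in $\CH_0(B)$, so (M3) and (M4) give a marking of $\Delta$. We fix it, and write $\h^k(\Delta)=\M(H^k(\Delta))$.

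We also need the structure of $H^\bullet(Y)$. Under the Looijenga--Lunts--Verbitsky algebra it is the sum of the subring generated by $U$ and of $\bigwedge^2(\QQ\oplus U\oplus\QQ)$ \cite{GKLR}. The degree $4$ part of the second summand is the image of an equivariant morphism of Hodge structures $U(-1)\to H^4(Y)$, $u\mapsto\tilde u$. It follows that the classes $u$ and $\tilde u$ generate the ring $H^\bullet(Y)$. For $\alpha,u\in U_\CC$ with $q(\alpha)=q(\alpha,u)=0$, they satisfy
\begin{equation}\label{eq:relations}
\alpha^3u=0,\qquad \alpha\tilde\alpha=0,\qquad \alpha\tilde u+u\tilde\alpha=0 .
\end{equation}
On a marked variety, every relation that expresses the vanishing of a morphism of Hodge structures holds in the motive as well.

\begin{proposition}\label{prop:marking}
The variety $\oY$ has a marking for which $\iota$ is distinguished.
\end{proposition}
\begin{proof}
The Hodge conjecture for the powers of $B$ and Kimura's theorem give an isomorphism $\mu\colon\M(H^2_{\mathrm{tr}}(S))\to\ft$ inducing the identity in cohomology. The pull-back of $\beta$ differs from the distinguished pairing by a self-adjoint unipotent operator $\nu$. After replacing $\mu$ by $\mu\nu^{-1/2}$, the two pairings agree. The relations of \cite{BV} recalled above then show that $\mu$ extends to a marking of $S$. So $Y$ is marked, by (M5), (M2) and Proposition \ref{prop:hilb}. From now on we identify $\ft$ with $\M(T)$.

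We check that each embedding $i\colon\Pi_k\to Y$ is distinguished. This can be tested on generators of $H^\bullet(Y)$, because $\M$ takes surjections to split surjections. For algebraic generators it is clear, as $\CH^\bullet(\PP^3)=H^\bullet(\PP^3)$. Let $x\colon\ft\to\h(Y)$ and $\tilde x\colon\ft(-1)\to\h(Y)$ be the remaining generators. Choose an isotropic $\ell\in\NS(Y)_\QQ$ with $i^*\ell\neq0$. By \eqref{eq:vanishing}, $i^*x$ lands in $\sQ$, and $i^*\tilde x$ lands in $\sQ\oplus\sQ(-1)$. The relation $\ell^3x=0$ gives $i^*x=0$. Then $\ell\tilde x+x\tilde\ell=0$ gives $i^*\tilde x=0$. So $i$ is distinguished, and (M3) gives a marking $\mu$ of $\oY$.

Let $\iota_0$ be the distinguished lift of the action of $\iota$ on $H^\bullet(\oY)$. Both $\iota_0$ and $\iota^*$ are algebra involutions of $\h(\oY)$ which fix the Chern classes, and $\gamma=\iota^*\iota_0$ is unipotent. Its powers $\gamma^s$ are polynomial in $s$, so $\gamma^{1/2}$ is also an algebra automorphism fixing the Chern classes. From $\iota_0\gamma\iota_0=\gamma^{-1}$ we get $\gamma^{1/2}\iota_0\gamma^{-1/2}=\iota^*$. The marking $\gamma^{1/2}\mu$ has the required property.
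\end{proof}

\section{Restriction to the fixed locus}

Let $T_{(3)}\subset\Sym^3T$ be the space of traceless tensors; its complexification is spanned by the cubes of isotropic vectors. For a morphism $y\colon\ft\to\h(Z)$, we write $y^3\colon\M(T_{(3)})\to\h(Z)$ for the restriction of its third power.

\begin{lemma}\label{lem:reflection}
Let $Z$ be a variety of $\mathrm{OG}6$-type and $y\colon\ft\to\h(Z)$ any morphism. The subspace
\[
\Lambda(y)=\{\ell\in\NS(Z)_\QQ\mid \ell\cdot y^3=0\}
\]
is stable under the reflection in any O'Grady class of $\NS(Z)$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:ogrady}, it suffices to treat the reflection in a prime exceptional divisor $E$. We must show that $E\in\Lambda(y)$ as soon as some $\ell\in\Lambda(y)$ has $q(\ell,E)\neq0$.

The divisor $E$ is covered by rational curves whose class is a non-zero multiple of $q(E,-)$ \cite[Section 3]{Mar13}. Hence there are a smooth projective fourfold $R_0$, a smooth projective modification $R$ of $R_0\times\PP^1$ with projection $r\colon R\to R_0$, and a morphism $g\colon R\to Z$, generically finite onto $E$, such that $g^*\ell$ has degree $d\neq0$ on the general fibre of $r$. By \eqref{eq:vanishing}, $g^*y=r^*z$ for some $z\colon\ft\to\h(R_0)$. Then
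\[
0=r_*g^*(\ell\cdot y^3)=d\,z^3 .
\]
Thus $g^*y^3=0$, and applying $g_*$ gives $E\cdot y^3=0$.
\end{proof}

Fix a marking of $\oY$ as in Proposition \ref{prop:marking}, and let $x\colon\ft\to\h(\oY)$ now denote its restriction to $\M(T)$. Since $T$ restricts to zero on $\Pi_i$, we have $E_i\cdot x=0$.

\begin{proposition}\label{prop:cubic}
We have $(j^*x)^3=0$.
\end{proposition}
\begin{proof}
The morphism $x$ is $\iota$-invariant, so $b^*x$ descends to $\widehat K$. By \eqref{eq:vanishing} it descends further to $X$: we have $b^*x=p^*y$ for some $y\colon\ft\to\h(X)$. The first relation in \eqref{eq:relations} shows that $\Lambda(y)$ contains the hyperplane $e^\perp\subset\NS(X)_\QQ$.

We claim that $\Lambda(y)$ is stable under the reflection in a class $e'\in\NS(X)_\QQ$ which is neither proportional nor orthogonal to $e$. Two negative vectors in a plane of signature $(1,1)$ are never orthogonal, so it is enough to find a suitable $e'\neq\pm e$ of square $-2$ in such a plane containing $e$.

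Suppose first that the lattice $\ZZ e\oplus\ZZ h'$ is anisotropic for some positive class $h'\in\NS(K)$. By Pell's equation it has an isometry of infinite order. A power of this isometry acts trivially on the discriminant group, and so extends to $H^2(X,\ZZ)$. The image $e'$ of $e$ is an algebraic O'Grady class, and Lemma \ref{lem:reflection} applies. This case covers all $X$ of Picard rank at least $3$. Indeed, if $q(h)/2$ is a square and $0\neq k\in\NS(K)\cap h^\perp$, then $q(nh+k)/2$ is not a square for $n\gg0$.

In the remaining case, $\NS(X)$ has rank $2$ and is isotropic. Let $f$ be the class of a Lagrangian fibration on a birational model of $X$. By \eqref{eq:choice}, there is an O'Grady class $\lambda\in H^2(X,\ZZ)$ with $|q(\lambda,f)|>|q(e,f)|$. Proposition \ref{prop:twist} gives a variety $X'$ on which $\lambda$ is algebraic, and a multiplicative equivalence $\Phi\colon\h(X')\to\h(X)$ fixing $f$. The class $e'=\Phi(\lambda)$ has square $-2$, and $e'\neq\pm e$ because $q(e',f)=q(\lambda,f)$. Lemma \ref{lem:reflection}, applied to $\Phi^{-1}y$, proves the claim.

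The hyperplane $e^\perp$ is not stable under the reflection in $e'$. Hence $\Lambda(y)=\NS(X)_\QQ$, and $e\cdot y^3=0$. By \eqref{eq:pullback} we get $\widehat\Delta\cdot b^*x^3=0$. The blow-up formula for $b$ now gives $(j^*x)^3=0$.
\end{proof}

\begin{proposition}\label{prop:fixed}
The variety $\oY$ has a marking for which both $\iota$ and $j$ are distinguished.
\end{proposition}
\begin{proof}
Write $j^*x=\sum_kx_k$ with $x_k\colon\ft\to\h^k(\Delta)$. Since $H^6(\Delta)\cong H^2(\Delta)(-2)$, equation \eqref{eq:vanishing} gives $x_6=x_8=0$. From $D_1\cdot j^*x=0$ we get $D_1\cdot x_0=0$, so $x_0=0$. The components of degree $6$ and $8$ of Proposition \ref{prop:cubic} are then
\begin{equation}\label{eq:two}
x_2^3=0,\qquad x_2^2\,x_4=0\qquad\text{on }\M(T_{(3)}).
\end{equation}
Below, we view a morphism $\M(W)\to\M(W')$ as a morphism $\sQ\to\M(\Hom(W,W'))$.

\smallskip
\emph{Step 1: $x_2$ is distinguished.}
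Write $x_2=\M(j^*|_T)+d$, where $d\colon\sQ\to\M(W)$ is homologically trivial and $W=\Hom(T,H^2(\Delta))$. Define
\[
L\colon W\to\Hom(T_{(3)},H^6(\Delta)),\qquad L(\varphi)(\alpha^3)=j^*\alpha^2\cdot\varphi(\alpha)\quad(\alpha\text{ isotropic}).
\]
Expanding $x_2^3=0$ gives $\M(L)d=\M(L_2)d^{\otimes2}+\M(L_3)d^{\otimes3}$ for certain morphisms of Hodge structures $L_2$ and $L_3$.

The kernel of $L$ is $\s$-stable. An element $\varphi$ of type $(2,-2)$ is determined by $\varphi(\bar\sigma)\in H^{2,0}(B)$. If $L(\varphi)=0$, then $\bar\sigma_B^2\,\varphi(\bar\sigma)=0$. By Lemma \ref{lem:clifford}, $\bar\sigma_B^2$ generates $H^{0,4}(B)$, so $\varphi=0$. No higher types occur in $W$, so Lemma \ref{lem:small} applies to $\ker L$.

Choose a morphism of Hodge structures $L'$ such that $1-L'L$ is a projector onto $\ker L$. Then $\M(1-L'L)d=0$. Therefore $d=\nu\circ d$, where
\[
\nu=\M(L'L_2)\circ(d\otimes\mathrm{id})+\M(L'L_3)\circ(d\otimes d\otimes\mathrm{id})\in\End\M(W).
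\]
The endomorphism $\nu$ is homologically trivial, hence nilpotent, and $d=0$.

\smallskip
\emph{Step 2: we may assume that $x_4=0$.}
The image of $\Sym^2T\to H^4(\Delta)$ contains $H^{4,0}(\Delta)$. By Lemma \ref{lem:small}(ii), an $\s$-stable complement lifts to a motive $N(-1)$ with $N$ effective. So \eqref{eq:vanishing} gives $x_4=x_2^2\circ\psi$ for some $\psi\colon\ft\to\M(\Sym^2T)$.

Identify $\Hom(T,\Sym^2T)$ with $(T\otimes\Sym^2T)(2)$. For isotropic $\alpha$ and $v,v'\in T_\CC$, Lemma \ref{lem:clifford} shows that $\int_\Delta j^*(\alpha^2vv')$ is a non-zero constant times $q(\alpha,v)q(\alpha,v')$. By Step 1, the second equation in \eqref{eq:two} therefore says that $\psi$ is killed by the lift of the multiplication map
\[
(T\otimes\Sym^2T)(2)\to(\Sym^3T/q^{-1}T)(2),
\]
where $q^{-1}\in\Sym^2T$ is the dual form. The kernel of this map is the sum of a copy of $T$ and of the span of the tensors $v\otimes v'v''-v'\otimes vv''$. This span is the image of
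\[
T\otimes\s\to\Hom(T,\Sym^2T),\qquad v\otimes\xi\mapsto\bigl(\alpha\mapsto v\cdot\xi(\alpha)\bigr).
\]
As $\Hom(\sQ,\ft)=\CH^0(\ft)=0$, the morphism $\psi$ comes from some $\eta\colon\sQ\to\M(T\otimes\s)$.

The algebra $\s\subset\mathfrak{so}(U)$ acts on $H^\bullet(Y)$ by derivations which kill the Chern classes \cite{GKLR}. It sends the generators $u$ and $\tilde u$ to classes which vanish on the $\Pi_i$. So the action extends to $H^\bullet(\oY)$, where it kills the $E_i$ and the Chern classes. The map $v\otimes\xi\otimes z\mapsto v\cdot\xi(z)$ is a morphism of Hodge structures $T\otimes\s\otimes H^\bullet(\oY)\to H^\bullet(\oY)$ and satisfies the Leibniz rule in $z$. Apply $\M$ and insert $\eta$. The result is a homologically trivial derivation $\partial$ of $\h(\oY)$ which raises the degree by $2$, kills the Chern classes and satisfies $\partial x=x^2\circ\psi$. These properties persist if we replace $\partial$ by $\frac12(\partial+\iota^*\partial\iota^*)$, so we may assume that $\partial$ commutes with $\iota^*$.

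Composing our marking with $\exp(-\partial)$ gives a new marking, for which $\iota$ is still distinguished. For $k\geq2$, the morphism $\partial^kx$ factors through the $(k+1)$-st power of $x$. Hence $j^*\partial^kx$ lands in $\h^{\geq6}(\Delta)$, and it vanishes by \eqref{eq:vanishing}. For the same reason $j^*\partial x=x_2^2\circ\psi=x_4$. Thus $j^*\exp(-\partial)x=x_2$. For the new marking, $j^*$ is distinguished on $\M(T)$, and so on all of $\M(H^2(\oY))$ by (M1).

\smallskip
\emph{Step 3: the generators $\tilde u$.}
Let $d$ be the difference between $j^*$ and the lift of its realization, restricted to the summand $\M(U(-1))$ given by the classes $\tilde u$. Its components are homologically trivial morphisms
\[
d_k\colon\sQ\to\M(W_k),\qquad W_k=\Hom(U(-1),H^k(\Delta)).
\]
Both $j^*$ and the lift of its realization are algebra morphisms, and they agree on $\M(U)$. So the relation $\alpha\tilde\alpha=0$ shows that $d_k$ factors through $\M(W'_k)$, where
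\[
W'_k=\{\varphi\in W_k\mid j^*\alpha\cdot\varphi(\alpha)=0\text{ for all isotropic }\alpha\in U_\CC\}.
\]

Let $k=0$ or $2$. Multiplication by $j^*\alpha$ is injective on $H^k(\Delta,\CC)$ if $\alpha_B^4\neq0$ and $\alpha|_{\Pi_i}\neq0$ for all $i$. Each of these conditions defines a non-empty open subset of the irreducible isotropic cone; for the first, take $\alpha\in h+V^\perp_\CC$ and use Lemma \ref{lem:perp}. Hence $W'_k=0$.

Let $k=4$, and let $\varphi\in W'_4\otimes\CC$ have type $(a,-a)$ with $a\geq2$. Then $\varphi(\sigma)=0$, and $\varphi$ takes its values in $H^{4,0}(B)\oplus H^{3,1}(B)$. Multiplication by $\bar\sigma_B$ is injective on this space. The equation for $\alpha=\bar\sigma$ gives $\varphi(\bar\sigma)=0$. Its derivative at $\bar\sigma$ in a direction $u\in U^{1,1}$ gives $\bar\sigma_B\,\varphi(u)=0$. So $\varphi=0$. As $W'_4$ is $\s$-stable, Lemma \ref{lem:small} yields $d_4=0$.

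Finally, $W_6(-1)\cong U\otimes H^2(\Delta)$ and $W_8(-1)\cong U(-2)$ are summands of $H^4(B^m)$ and $H^6(B^m)$ for large $m$. So $d_6=d_8=0$ by Lemma \ref{lem:small}(i).

The ring $H^\bullet(\oY)$ is generated by $H^2(\oY)$ and the classes $\tilde u$. Hence $j$ is distinguished.
\end{proof}

\section{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $X$ has an isotropic class, we pass to a fibred birational model and apply \eqref{eq:choice} and Proposition \ref{prop:twist}. This gives a multiplicative equivalence with a variety carrying an algebraic O'Grady class. By Lemma \ref{lem:ogrady} and (M2), we may therefore assume that $X$ is an OG6-resolution, with $B$ as in Section \ref{sec:mrs}.

Proposition \ref{prop:fixed} and (M3) give a marking of $\widehat Y$. The involution acts on $\h(\widehat Y)=\h(\oY)\oplus\h(\Delta)(-1)$ as $\iota^*\oplus\mathrm{id}$, so it is distinguished, and (M4) gives a marking of $\widehat K$.

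Consider the blow-up $\rho\colon\widehat K\to X$. Each exceptional divisor is a $\PP^2$-bundle over a quadric threefold, so its Chow ring is generated by restrictions of divisors of $\widehat K$. Thus every class supported on the exceptional divisors is a polynomial in divisors, and is distinguished by (M1). The orthogonal complement of $\rho^*\h(X)$ in $\h(\widehat K)$ is a sum of Tate motives spanned by such classes. The orthogonal projector onto $\rho^*\h(X)$ is therefore distinguished, and the marking restricts to an isomorphism of algebras $\M(H^\bullet(X))\to\h(X)$. The difference $c_k(\widehat K)-\rho^*c_k(X)$ is supported on the exceptional divisors, so $c_k(X)$ is distinguished. This proves (ii), and in particular $\h(X)\in\langle\h(B)\rangle$.

Put $\widetilde H=\QQ\oplus H^2(X)\oplus\QQ(-2)$. By \cite[\S3.5]{GKLR}, the Looijenga--Lunts--Verbitsky decomposition of $X$ gives an isomorphism of Hodge structures
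\[
H^\bullet(X)\cong V_{(3)}\oplus{\textstyle\bigwedge^3}\widetilde H\oplus\widetilde H(-2)^{\oplus135}\oplus\QQ(-3)^{\oplus240},
\]
where $\Sym^3\widetilde H=V_{(3)}\oplus\widetilde H(-2)$. Applying $\M$ yields the formula in (i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Objects of $\langle\h(B)\rangle$ are finite-dimensional \cite{Kim}. The summands $\M(H^k(X))$ form a Chow--K\"unneth decomposition. By Theorem \ref{thm:main}(ii), it is multiplicative and $c_k(X)$ lies in the summand of degree $2k$. By (M1), the distinguished cycles on $X^m$ form a subring containing divisors, Chern classes and diagonals. By the definition of $\M$, this subring maps isomorphically onto the Hodge classes, so the Hodge conjecture holds for $X^m$. The Tate conjecture, for any model over a finitely generated field, follows as in \cite{Flo23} from the Mumford--Tate conjecture for varieties of OG6-type \cite[Theorem 1.18]{FFZ}.
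\end{proof}

\section{Two conjectures}\label{sec:conj}

Following \cite{Flo23}, call two deformation equivalent hyper-K\"ahler varieties \emph{isogenous} if their rational second cohomology groups are Hodge isometric. Floccari conjectured that isogenous varieties have isomorphic Chow motives, and suggested that the isomorphism could be chosen multiplicative \cite[Section 5]{Flo23}.

\begin{corollary}
Let $X$ and $X'$ be isogenous varieties which both satisfy the hypothesis of Theorem \ref{thm:main}. Then there is a multiplicative equivalence $\h(X)\to\h(X')$. In particular, this holds for any two isogenous varieties of $\mathrm{OG}6$-type with Picard rank at least $5$.
\end{corollary}
\begin{proof}
Let $B$ and $B'$ be the associated fourfolds. Both $B^4$ and $B'^4$ are isogenous to the same power of the Kuga--Satake variety of $H^2_{\mathrm{tr}}(X)$. So $B$ and $B'$ are isogenous, and we may use one functor $\M$ for both varieties.

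We now argue as in \cite{Sol}. Let $\phi\colon H^2(X)\to H^2(X')$ be a Hodge isometry, and let $\gamma\colon H^\bullet(X)\to H^\bullet(X')$ be a parallel transport operator. After composing $\phi$ with the reflection in an ample class if necessary, $g=\gamma^{-1}\phi$ lies in $\mathrm{SO}(H^2(X))$. This group acts on $H^\bullet(X)$ by graded ring automorphisms which fix the Chern classes, and the Hodge structure is induced through this action. Hence $\gamma g$ is an isomorphism of rings and of Hodge structures, and it preserves the Chern classes. By Theorem \ref{thm:main}(ii), $\M(\gamma g)$ is a multiplicative equivalence.
\end{proof}

The statement one would like to have is the following case of the Distinguished Marking Conjecture of \cite{FV}.

\begin{conjecture}
Theorem \ref{thm:main} holds for every hyper-K\"ahler variety of $\mathrm{OG}6$-type, with $B$ replaced by the Kuga--Satake variety.
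\end{conjecture}

We do not prove this. The cases not covered are those in which $\NS(X)$ is anisotropic, hence of rank at most $4$, and contains no O'Grady class. They include the very general polarized variety of OG6-type. Our method cannot reach that variety: its transcendental lattice has rank $7$, twisting preserves this rank, and for a projective OG6-resolution the rank is at most $6$.

\end{document}
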